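\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\what}{\widehat}
\newcommand{\MH}{\mathcal{MH}}
\newcommand{\Ns}{\mathcal N(\sigma)}
\newcommand{\wc}{w^{\mathrm{con}}}
\newcommand{\Ploc}{\Psi_\sigma^{\mathrm{loc}}}
\newcommand{\Pglo}{\Psi_\sigma^{\mathrm{glo}}}
\newcommand{\Pdis}{\Psi_\sigma^{\mathrm{dis}}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Pseudo-differential operators on $\mathrm{SL}(2,\R)$ via the wave kernel]
{Pseudo-differential operators of fixed $K$-type on $\mathrm{SL}(2,\R)$:
a short proof of $L^p$-boundedness}
\author{Claude}
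\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rana and Ruzhansky on the
$L^p$-boundedness of pseudo-differential operators on radial sections of line
bundles over the hyperbolic plane. We write the operator as a superposition of
wave propagators, whose kernels are elementary functions. Small times give an
average of one-dimensional Fourier multipliers along geodesics, and large times
are handled by Schur's test. No asymptotic expansion of spherical functions is
needed, and the symbol needs one derivative in the space variable instead of two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Pseudo-differential operators, in the form given to them by Kohn and Nirenberg
\cite{KN} and H\"ormander \cite{Ho}, are obtained by inserting a symbol
$a(x,\xi)$ into the Fourier inversion formula. The basic case is that of a
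multiplier, where the symbol does not depend on $x$. On the real line one has the
following classical result, which is the only theorem on singular integrals that
we shall use.

\begin{theorem}[{Mikhlin; see \cite[Theorem 5.2.7]{Gr}}]\label{thm:mikhlin}
Let $1<p<\infty$, and let $a\in C^1(\R)$ satisfy
$|a(\lambda)|+|\lambda a'(\lambda)|\le M$ for all $\lambda$. Then the Fourier
multiplier operator with symbol $a$ has norm at most $C_pM$ on $L^p(\R)$.
\end{theorem}

On a symmetric space of noncompact type, an $L^p$ multiplier with $p\ne2$ has to
be holomorphic in a tube, as Clerc and Stein showed \cite{CS}. Sufficient
conditions of Mikhlin type were found by Stanton and Tomas \cite{ST}, Taylor
\cite{Tay}, Anker \cite{An} and Ionescu \cite{Io}, among others. Ricci and
Wr\'obel \cite{RW} proved a multiplier theorem for functions of a fixed $K$-type
on $G=\mathrm{SL}(2,\R)$, where the discrete series also contributes. Symbols
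depending on the space variable were treated by Pusti and Rana \cite{PR} on rank
one symmetric spaces, and by Rana and Ruzhansky \cite{RR} for functions of type
$(n,n)$ on $G$. In this article we give a new proof of the main theorem of
\cite{RR}, under slightly weaker hypotheses; see Theorem~\ref{thm:main}.

Let us compare the two arguments. The proof in \cite{RR}, which is the only
earlier one known to us, splits the kernel of the operator $\Psi_\sigma$ into
three parts.
\begin{itemize}
\item The discrete part uses known growth estimates for discrete series
coefficients.
\item The local part uses a Bessel expansion of the spherical functions, a
generalized Coifman--Weiss transference principle, and the $L^p$ theory of
Euclidean pseudo-differential operators.
\item The global part uses the Harish-Chandra expansion with inductive bounds on
its coefficients, estimates of the $c$-function in a strip, and a comparison of
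Iwasawa and Cartan coordinates.
\end{itemize}
We need none of these tools. We expand the symbol in the functions
$\lambda^{-1}\sin\lambda s$ and cut the expansion in the time $s$. The multiplier
$\lambda^{-1}\sin\lambda s$ has an explicit kernel, which we compute from the mean
value property, and all three estimates come from this one formula. Apart from
Theorem~\ref{thm:mikhlin} and the Hausdorff--Young inequality on $\R$, we quote
only the standard formulas for the Haar measure and the inversion formula by which
$\Psi_\sigma$ is defined.

The ingredients are classical, and our contribution is the way they are combined.
Cutting a wave expansion in time is the method of Cheeger, Gromov and Taylor
\cite{CGT,Tay}; see also \cite{An}. The wave kernel for line bundles is known (see
\cite{OM} and its references), and it is closely tied to the Abel transform
studied by Takahashi \cite{Tak} and Hejhal \cite{He}. Our treatment of it is
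modelled on Cormack's inversion of the Radon transform for circular harmonics
\cite{Co}. The local estimate is a form of the method of rotations \cite{CZ},
which takes the place of the transference arguments in \cite{CW,ST}. The space
variable is frozen by a Sobolev inequality, as is done on compact groups in
\cite{RT}. Lemma~\ref{lem:herz} is a case of Herz's majorization principle
\cite{Hz}. The division into discrete, local and global parts follows
\cite{RW,RR}, although our three parts differ from theirs.

The article is organized as follows. Section~\ref{sec:prelim} contains the
background on $G$, and Section~\ref{sec:main} the statement of the theorem. We
study the wave kernel in Section~\ref{sec:wave} and use it to decompose
$\Psi_\sigma$ in Section~\ref{sec:decomp}. The three parts are estimated in
Sections~\ref{sec:dis}, \ref{sec:loc} and~\ref{sec:glo}.

\section{Preliminaries}\label{sec:prelim}

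\subsection{Generalities}
We fix $n\in\Z$ and $p\in(1,\infty)\setminus\{2\}$, and put
\[
p'=\frac p{p-1},\qquad \gamma=\Big|\frac2p-1\Big|\in(0,1),\qquad
S_p=\{\lambda\in\C:|\Im\lambda|\le\gamma\}.
\]
The interior of $S_p$ is $S_p^\circ$. Constants implied by $\lesssim$ depend only
on $p$ and $n$. The Fourier transform on $\R$ is
$\mathcal Fh(\lambda)=\int h(s)e^{-i\lambda s}\,ds$.

\subsection{The group $\mathrm{SL}(2,\R)$}
Let $G=\mathrm{SL}(2,\R)$, $K=\mathrm{SO}(2)$, and
\[
k_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},
\quad a_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},
\quad n_v=\begin{pmatrix}1&v\\0&1\end{pmatrix},
\quad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The group $G$ is unimodular. We take $\int_Kdk=1$ and normalize the Haar measure
of $G$ so that
\begin{equation}\label{eq:haar}
dx=\begin{cases}
e^{2t}\,dk\,dt\,dv, & x=ka_tn_v,\\
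dk\,dv\,dt, & x=kn_va_t,\\
2\pi\sinh 2t\,dk\,dt\,dk', & x=ka_tk',\ t\ge0.
\end{cases}
\end{equation}
We write $t=H(x)$ in the first decomposition and $t=x^+$ in the third. Since
$e^{x^+}$ is the operator norm of both $x$ and $x^{-1}$, we have
$|(xy)^+-x^+|\le y^+$.

Put $e_n(k_\theta)=e^{in\theta}$. A function $h$ is of \emph{type $(n,n)$} if
$h(kxk')=e_n(kk')h(x)$ for all $k,k'\in K$. A subscript $n,n$ on a function space
denotes the subspace of such functions. Define
\[
z\begin{pmatrix}a&b\\c&d\end{pmatrix}=\frac{a+d+i(b-c)}2,
\qquad\text{so that}\qquad
z(k_\theta a_tk_\vartheta)=e^{i(\theta+\vartheta)}\cosh t .
\]
The functions of type $(n,n)$ are exactly those of the form
\[
h=h^\flat\circ z,\qquad\text{where}\quad
h^\flat(e^{i\theta}\cosh t)=e^{in\theta}h(a_t),\quad t\ge0,
\]
and the values $h(a_t)$, $t\geq 0$, may be prescribed freely.

Convolution is given by
$f*h(x)=\int f(y)h(y^{-1}x)\,dy=\int f(xy^{-1})h(y)\,dy$. The anti-automorphism
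$x\mapsto Jx^{\mathsf T}J$ preserves $z$ and $dx$. Hence convolution of functions
of type $(n,n)$ is commutative (Gelfand's trick). For such a function $f$, set
\[
M_tf(x)=\int_Kf(xka_t)\,e_{-n}(k)\,dk .
\]
Since $a_{-t}=k_{\pi/2}a_tk_{\pi/2}^{-1}$, we have $M_{-t}f=M_tf$. The third
formula in \eqref{eq:haar} therefore gives, for $h$ of type $(n,n)$,
\begin{equation}\label{eq:polar}
f*h=2\pi\int_0^\infty h(a_t)\,M_tf\,\sinh2t\,dt .
\end{equation}

\subsection{Spherical analysis of functions of type $(n,n)$}
For $\lambda\in\C$, define
\[
P_\lambda(ka_tn_v)=e_n(k)e^{-(1+i\lambda)t},\qquad
\phi_\lambda(x)=\int_KP_\lambda(xk)\,e_{-n}(k)\,dk .
\]
The spherical function $\phi_\lambda$, written $\phi^{n,n}_{\tau,\lambda}$ in
\cite{RR}, is of type $(n,n)$, and $\phi_\lambda(e)=1$. It is bounded on compact
sets, uniformly in $\lambda\in\R$. The spherical transform of a function $h$ of
type $(n,n)$ is $\what h(\lambda)=\int_Gh(x)\phi_\lambda(x^{-1})\,dx$. The next
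lemma is standard.

\begin{lemma}\label{lem:abel}
Let $h\in L^1(G)_{n,n}$ have compact support, and let $\lambda\in\C$. Then
$h*P_\lambda=\what h(\lambda)P_\lambda$,
$h*\phi_\lambda=\what h(\lambda)\phi_\lambda$, and
\begin{equation}\label{eq:abel}
\what h(\lambda)=2\int_\R e^{-i\lambda t}\int_\R h^\flat(\cosh t+iy)\,dy\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The function $F=h*P_\lambda$ satisfies $F(kx)=e_n(k)F(x)$ and
$F(xa_tn_v)=e^{-(1+i\lambda)t}F(x)$. Hence $F=F(e)P_\lambda$. Averaging on the
right against $e_{-n}$ gives $h*\phi_\lambda=F(e)\phi_\lambda$, and evaluation at
$e$ shows that $F(e)=\what h(\lambda)$. By \eqref{eq:haar},
\[
F(e)=\int_Gh(x^{-1})P_\lambda(x)\,dx
=\int_\R\int_\R h(n_{-v}a_{-t})\,e^{(1-i\lambda)t}\,dv\,dt .
\]
Since $z(n_{-v}a_{-t})=\cosh t-\frac i2ve^t$, this is \eqref{eq:abel}.
\end{proof}

If $f\in C_c^\infty(G)_{n,n}$, the last display shows that $\what f$ is the
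Fourier transform of a function in $C_c^\infty(\R)$. In particular it decreases
rapidly on $\R$.

The automorphism $x\mapsto JxJ$ exchanges the types $(n,n)$ and $(-n,-n)$,
together with their spherical functions, and fixes all $K$-biinvariant functions.
We may therefore assume from now on that $n\ge0$. Let
\[
\Gamma_n=\{j\in\Z:0<j<n,\ n-j\text{ odd}\},\qquad
\psi_j=\phi_{ij}\quad(j\in\Gamma_n).
\]
The $\psi_j$ are the discrete series coefficients of type $(n,n)$
\cite[Proposition 7.3]{Ba}. The inversion formula \cite[Theorem 10.4]{Ba} states
that, for $f\in C_c^\infty(G)_{n,n}$,
\begin{equation}\label{eq:inv}
f(x)=\int_\R\what f(\lambda)\phi_\lambda(x)\,d\mu(\lambda)
+\frac1{2\pi}\sum_{j\in\Gamma_n}j\,\what f(ij)\,\psi_j(x).
\end{equation}
Here $d\mu=(4\pi^2)^{-1}|c^{n,n}_\tau(\lambda)|^{-2}d\lambda$. Its density is
$\frac\lambda{8\pi}\tanh\frac{\pi\lambda}2$ for even $n$ and
$\frac\lambda{8\pi}\coth\frac{\pi\lambda}2$ for odd $n$. We use only that this
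density is $O(1+|\lambda|)$.

\subsection{Norms of symbols}
For $U=\R$ or $U=S_p^\circ$ and a $C^2$ function $m$ on $U$, holomorphic in the
second case, we put
\[
\|m\|_{\MH(U)}=\max_{0\le\alpha\le2}\ \sup_{\lambda\in U}\,
(1+|\lambda|)^\alpha|m^{(\alpha)}(\lambda)| .
\]

\section{Main result}\label{sec:main}

Given $\sigma:G\times(S_p^\circ\cup i\Gamma_n)\to\C$, the associated
pseudo-differential operator is defined on $C_c^\infty(G)_{n,n}$ by
\begin{equation}\label{eq:pdo}
\Psi_\sigma f(x)=\int_\R\sigma(x,\lambda)\what f(\lambda)\phi_\lambda(x)\,d\mu(\lambda)
+\frac1{2\pi}\sum_{j\in\Gamma_n}j\,\sigma(x,ij)\what f(ij)\,\psi_j(x).
\end{equation}
Another normalization of the Haar measure only multiplies $\Psi_\sigma$ by a
constant. We first recall the result of Rana and Ruzhansky. In it, $\overline N$
is the group of lower triangular unipotent matrices.

\begin{theorem}[{\cite[Theorem 3.2]{RR}}]\label{thm:RR}
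Let $p\in(1,\infty)\setminus\{2\}$. Suppose that $\sigma(x,\lambda)$ is
$K$-biinvariant in $x$, even and holomorphic in $\lambda\in S_p^\circ$, and
bounded on $G\times i\Gamma_n$. Suppose also that $\sigma(\overline va_s,\lambda)$
is smooth in $(s,\lambda)$ for each $\overline v\in\overline N$, and that
\[
M=\max_{0\le\alpha,\beta\le2}\
\sup_{\overline v\in\overline N,\ s\in\R,\ \lambda\in S_p}
(1+|\lambda|)^\alpha
\big|\partial_s^\beta\partial_\lambda^\alpha\sigma(\overline va_s,\lambda)\big|<\infty .
\]
Then $\Psi_\sigma$ extends to a bounded operator on $L^p(G)_{n,n}$, of norm at
most $C_{p,n}\big(M+\|\sigma\|_{L^\infty(G\times i\Gamma_n)}\big)$.
\end{theorem}

We prove the following version, in which
$\sigma_t(\lambda)=\sigma(a_t,\lambda)$ and $\dot\sigma_t=\partial_t\sigma_t$.

\begin{theorem}\label{thm:main}
Let $p\in(1,\infty)\setminus\{2\}$, and assume the following.
\begin{itemize}
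\item[(i)] $\sigma(x,\lambda)$ is $K$-biinvariant in $x$, and
$\sigma\in L^\infty(G\times i\Gamma_n)$.
\item[(ii)] Each $\sigma_t$ is even and holomorphic on $S_p^\circ$, and
$\sup_{t\ge0}\|\sigma_t\|_{\MH(S_p^\circ)}<\infty$.
\item[(iii)] For real $\lambda$, the function $t\mapsto\sigma_t(\lambda)$ is $C^1$
on $[0,\infty)$, and $\sup_{t\ge0}\|\dot\sigma_t\|_{\MH(\R)}<\infty$.
\end{itemize}
Then $\Psi_\sigma$ extends to a bounded operator on $L^p(G)_{n,n}$, of norm at
most $C_{p,n}\,\Ns$, where
\[
\Ns=\|\sigma\|_{L^\infty(G\times i\Gamma_n)}
+\sup_{t\ge0}\|\sigma_t\|_{\MH(S_p^\circ)}
+\sup_{t\ge0}\|\dot\sigma_t\|_{\MH(\R)} .
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem~\ref{thm:main} contains Theorem~\ref{thm:RR}. Indeed, taking
$\overline v=e$ and $\beta\le1$ gives
$\Ns\le2M+\|\sigma\|_{L^\infty(G\times i\Gamma_n)}$.
\item Hypothesis (iii) is used only for the local part. That regularity in $x$ is
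needed only for real $\lambda$ was already noted in \cite{RR}.
\item For $\sigma$ independent of $x$, we recover the multiplier theorem
\cite[Theorem 5.3]{RW} on functions of type $(n,n)$. That theorem is not used in
the proof.
\end{enumerate}
\end{remark}

\section{Properties of the wave kernel}\label{sec:wave}

Let $T_n$ and $U_{n-1}$ be the Chebyshev polynomials, so that
$T_n(\cosh u)=\cosh nu$ and $U_{n-1}(\cosh u)=\sinh nu/\sinh u$. For $s>0$, let
$w_s$ be the function of type $(n,n)$ with
\begin{equation}\label{eq:ws}
w_s(a_t)=\frac1{4\pi}\,\frac{T_n(\cosh s/\cosh t)}{\sqrt{\cosh^2s-\cosh^2t}}
\quad(0\le t<s),\qquad w_s(a_t)=0\quad(t\ge s).
\end{equation}
It is integrable and has compact support.

\subsection{The transform of the wave kernel}

\begin{lemma}\label{lem:wave}
For all $\lambda\in\C$, we have $\what{w_s}(\lambda)=\lambda^{-1}\sin\lambda s$.
\end{lemma}

\begin{proof}
Put $R=\cosh s$ and $I(\rho)=4\pi\int_\R w_s^\flat(\rho+iy)\,dy$. Clearly
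$I(\rho)=0$ for $\rho\ge R$. By \eqref{eq:abel}, it suffices to show that
$I(\rho)=\pi$ for $1\le\rho<R$.

Let $\ell=\sqrt{R^2-\rho^2}$, and substitute $y=\ell\sin\varphi$ with
$|\varphi|<\pi/2$. If $\rho+iy=re^{i\theta}$, then
\[
\sqrt{R^2-r^2}=\ell\cos\varphi,\qquad
2T_n\Big(\frac Rr\Big)=\sum_\pm\Big(\frac{R\pm\ell\cos\varphi}r\Big)^n,\qquad
\frac{e^{i\theta}}r=\frac1{\rho-i\ell\sin\varphi}.
\]
Replacing $\varphi$ by $\pi-\varphi$ in the term with the minus sign, we get
\[
I(\rho)=\frac12\int_0^{2\pi}
\Big(\frac{R+\ell\cos\varphi}{\rho-i\ell\sin\varphi}\Big)^nd\varphi .
\]
Set $q=\ell/(R+\rho)<1$ and $\zeta=qe^{i\varphi}$. Since
$q^2=(R-\rho)/(R+\rho)$,
\[
R+\ell\cos\varphi=\tfrac{R+\rho}2(1+\zeta)(1+\overline\zeta),\qquad
\rho-i\ell\sin\varphi=\tfrac{R+\rho}2(1-\zeta)(1+\overline\zeta).
\]
So the integrand is $\big(\frac{1+\zeta}{1-\zeta}\big)^n$, which is holomorphic in
$|\zeta|<1$. The mean value property gives $I(\rho)=\pi$.
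\end{proof}

Let $f\in C_c^\infty(G)_{n,n}$, and convolve \eqref{eq:inv} on the left with
$w_s$. We have $w_s*f=f*w_s$ and $\what f(ij)\psi_j=f*\psi_j$. Thus
Lemmas~\ref{lem:abel} and~\ref{lem:wave} give
\begin{equation}\label{eq:con}
\int_\R\frac{\sin\lambda s}\lambda\,\what f(\lambda)\phi_\lambda\,d\mu(\lambda)
=f*\wc_s,\qquad
\wc_s:=w_s-\frac1{2\pi}\sum_{j\in\Gamma_n}\sinh(js)\,\psi_j .
\end{equation}

\subsection{Estimates for the wave kernel}
For $n\ge2$, the kernel $w_s$ grows exponentially in $s$. The left side of
\eqref{eq:con} does not, so the discrete terms must cancel this growth. This
observation gives both estimates in the next lemma.

\begin{lemma}\label{lem:est}
Let $\omega(y)=e^y$ for $y<0$ and $\omega(y)=1+y^{-1/2}$ for $y>0$. For $t\ge0$,
\begin{align}
|\psi_j(a_t)|&\lesssim e^{-(j+1)t}&&(j\in\Gamma_n),\label{eq:psi}\\
|\wc_s(a_t)|&\lesssim e^{-t}\,\omega(s-t)&&(s\ge\tfrac12,\ s\ne t).\label{eq:wc}
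\end{align}
\end{lemma}

\begin{proof}
Let $\Gamma_n'=\{j:0\le j<n,\ n-j\text{ odd}\}$. The polynomial $U_{n-1}$ contains
only the powers $l\in\Gamma_n'$. For such $l$, the function $(\cosh s)^l$ is a
linear combination of the $\cosh js$ with $j\in\Gamma_n'$ and $j\le l$. Hence
\[
\frac1{\cosh t}\,U_{n-1}\Big(\frac{\cosh s}{\cosh t}\Big)
=\sum_{j\in\Gamma_n'}\beta_j(a_t)\cosh js,\qquad
|\beta_j(a_t)|\lesssim e^{-(j+1)t},
\]
where $\beta_j(a_t)$ is a linear combination of the $(\cosh t)^{-l-1}$ with
$l\ge j$. We regard $\beta_j$ as a continuous function of type $(n,n)$.

For $0\le t<s$, define $u>0$ by $\cosh u=\cosh s/\cosh t$. Then
$4\pi w_s(a_t)=\cosh nu/(\cosh t\sinh u)$. Writing $\cosh nu=\sinh nu+e^{-nu}$ and
$\cosh js=\sinh js+e^{-js}$, we obtain
\begin{equation}\label{eq:split}
4\pi\wc_s(a_t)=\sum_{j\in\Gamma_n}(\beta_j-2\psi_j)(a_t)\sinh js
+\sum_{j\in\Gamma_n'}\beta_j(a_t)e^{-js}+\frac{e^{-nu}}{\cosh t\,\sinh u}.
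\end{equation}
If also $s\ge\frac12$, then
$\sinh^2u=\sinh(s-t)\sinh(s+t)/\cosh^2t\gtrsim s-t$. So the last two terms of
\eqref{eq:split} are $O(e^{-t}\omega(s-t))$.

We claim that $\beta_j=2\psi_j$ for $j\in\Gamma_n$. Fix
$f\in C_c^\infty(G)_{n,n}$ and let $s\to\infty$. By \eqref{eq:con},
$|f*\wc_s(e)|\le s\int|\what f|\,d\mu$. Together with \eqref{eq:split}, this gives
\[
\sum_{j\in\Gamma_n}\sinh(js)\int_Gf(x)\,(\beta_j-2\psi_j)(x^{-1})\,dx=O(s).
\]
Hence each integral vanishes. These integrals are unchanged when a test function
is replaced by its projection onto type $(n,n)$. They therefore vanish for all
$f\in C_c^\infty(G)$, which proves the claim.

The claim gives \eqref{eq:psi}, and it gives \eqref{eq:wc} for $t<s$. For $t>s$ we
have $w_s(a_t)=0$, so
$|\wc_s(a_t)|\lesssim\sum_{j\in\Gamma_n}e^{js-(j+1)t}\lesssim e^{-t}e^{s-t}$.
\end{proof}

\section{Wave realization of $\Psi_\sigma$}\label{sec:decomp}

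From now on, $\sigma$ is as in Theorem~\ref{thm:main} and
$f\in C_c^\infty(G)_{n,n}$. By (i), $\Psi_\sigma f$ is of type $(n,n)$, and
$\sigma(x,\cdot)=\sigma_{x^+}$.

Multiplying $\sigma$ on the strip by $e^{-\varepsilon\lambda^2}$, with
$0<\varepsilon\le1$, increases $\Ns$ by at most an absolute factor. As
$\varepsilon\to0$, the corresponding functions \eqref{eq:pdo} converge pointwise
to $\Psi_\sigma f$. By Fatou's lemma, we may therefore assume that $\sigma_t$,
$\dot\sigma_t$ and their first two $\lambda$-derivatives have Gaussian decay,
uniformly in $t$. The rate of decay will not enter any estimate.

For an even function $m$ with such decay, define the odd bounded function
\[
g_m(s)=\frac1\pi\int_\R\lambda\,m(\lambda)\sin\lambda s\,d\lambda
=\frac1{\pi i}\int_\R\lambda\,m(\lambda)e^{i\lambda s}\,d\lambda .
\]
We abbreviate $g_{\sigma(x,\cdot)}$ to $g_x$. Holomorphy is used only in the
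following lemma.

\begin{lemma}\label{lem:g}
For every $x\in G$, we have
$\|s^2e^{\gamma s}g_x(s)\|_{L^4(0,\infty)}\lesssim\Ns$.
\end{lemma}

\begin{proof}
Let $F(\lambda)=\lambda\sigma(x,\lambda)$ and $0<\delta<\gamma$. Move the contour
to $\Im\lambda=\delta$ and integrate by parts twice. This gives
\[
s^2e^{\delta s}g_x(s)=\frac i\pi\int_\R F''(\lambda+i\delta)e^{i\lambda s}\,d\lambda .
\]
Since $|F''(\lambda+i\delta)|\le3\Ns(1+|\lambda|)^{-1}$, the $L^{4/3}$ norm of
$F''(\cdot+i\delta)$ is $\lesssim\Ns$. Apply the Hausdorff--Young inequality and
let $\delta\uparrow\gamma$.
\end{proof}

In particular $\int_0^\infty(1+s)|g_x(s)|\,ds<\infty$. Fourier inversion on $\R$
gives $\sigma(x,\lambda)=\int_0^\infty g_x(s)\lambda^{-1}\sin\lambda s\,ds$ for
real $\lambda$. By Fubini's theorem and \eqref{eq:con}, the integral in
\eqref{eq:pdo} equals $\int_0^\infty g_x(s)\,f*\wc_s(x)\,ds$.

Fix an even function $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$
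on $[-\frac12,\frac12]$. We obtain
\begin{equation}\label{eq:decomp}
\Psi_\sigma f=\Pdis f+\Ploc f+\Pglo f,
\end{equation}
where
\begin{align*}
\Pdis f(x)&=\frac1{2\pi}\sum_{j\in\Gamma_n}
\Big(j\,\sigma(x,ij)-\int_0^1\chi(s)g_x(s)\sinh js\,ds\Big)\what f(ij)\,\psi_j(x),\\
\Ploc f(x)&=\int_0^1\chi(s)\,g_x(s)\,f*w_s(x)\,ds,\\
\Pglo f(x)&=\int_{1/2}^\infty(1-\chi(s))\,g_x(s)\,f*\wc_s(x)\,ds .
\end{align*}

\section{Discrete analysis of $\Psi_\sigma$}\label{sec:dis}

As in \cite{RR}, this part is controlled by H\"older's inequality.

\begin{proposition}\label{prop:dis}
We have $\|\Pdis f\|_p\lesssim\Ns\|f\|_p$.
\end{proposition}

\begin{proof}
The function $\chi(s)\sinh js$ is odd, smooth and compactly supported. Its sine
transform $\tau_j(\lambda)=\int_0^1\chi(s)\sinh js\,\sin\lambda s\,ds$ is
therefore a Schwartz function, and
\[
\Big|\int_0^1\chi(s)g_x(s)\sinh js\,ds\Big|
=\frac1\pi\Big|\int_\R\lambda\,\sigma(x,\lambda)\tau_j(\lambda)\,d\lambda\Big|
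\lesssim\Ns .
\]
By \eqref{eq:psi} and \eqref{eq:haar}, $\psi_j\in L^q(G)$ for all $q>1$. Hence
\[
\|\Pdis f\|_p\lesssim\Ns\sum_{j\in\Gamma_n}\|f\|_p\|\psi_j\|_{p'}\|\psi_j\|_p
\lesssim\Ns\|f\|_p .\qedhere
\]
\end{proof}

\section{Local analysis of $\Psi_\sigma$}\label{sec:loc}

This section is devoted to the following estimate.

\begin{proposition}\label{prop:loc}
We have $\|\Ploc f\|_p\lesssim\Ns\|f\|_p$.
\end{proposition}

\subsection{Symbols independent of $x$}
Let $m$ be an even function on $\R$ with Gaussian decay as in
Section~\ref{sec:decomp}, and let $h$ be a bounded, compactly supported Borel
function of type $(n,n)$. Set
\[
L_mh=\int_0^1\chi(s)\,g_m(s)\,h*w_s\,ds .
\]

\begin{lemma}\label{lem:rot}
We have $\|L_mh\|_p\lesssim\|m\|_{\MH(\R)}\|h\|_p$.
\end{lemma}

\begin{proof}
Insert \eqref{eq:ws} into \eqref{eq:polar}, use
$\cosh^2s-\cosh^2t=\sinh(s-t)\sinh(s+t)$, and substitute $t=\xi s$. With
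$S(y)=y^{-1}\sinh y$, the result is
\begin{equation}\label{eq:rot}
h*w_s=s\int_0^1B(\xi,s)\,M_{\xi s}h\,\frac{\xi\,d\xi}{\sqrt{1-\xi^2}},
\end{equation}
where
\[
B(\xi,s)=\frac{T_n(\cosh s/\cosh\xi s)\,S(2\xi s)}
{\sqrt{S((1-\xi)s)\,S((1+\xi)s)}} .
\]
The function $B$ is smooth on $\R^2$ and even in $s$. Define
\[
\nu_\xi(s)=\chi(s)B(\xi,s)\,s\,g_m(s),\qquad
\mathcal R_\xi h(x)=\int_\R\nu_\xi(s)\,h(xa_{\xi s})\,ds .
\]
Both $\nu_\xi(s)$ and $M_{\xi s}h$ are even in $s$, so
\[
L_mh(x)=\frac12\int_0^1\int_K\mathcal R_\xi h(xk)\,e_{-n}(k)\,dk\,
\frac{\xi\,d\xi}{\sqrt{1-\xi^2}} .
\]
By Minkowski's inequality, it suffices to prove that
$\|\mathcal R_\xi h\|_p\lesssim\|m\|_{\MH(\R)}\|h\|_p$, uniformly in
$0<\xi<1$.

The Fourier transform of $sg_m(s)$ is $a=2(\lambda m)'$, which satisfies
\[
|a(\lambda)|+(1+|\lambda|)|a'(\lambda)|\lesssim\|m\|_{\MH(\R)} .
\]
Now $2\pi\mathcal F\nu_\xi$ is the convolution of $a$ with
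$\mathcal F(\chi B(\xi,\cdot))$, and the latter functions form a bounded subset of
the Schwartz space. Since $1+|\lambda|\le(1+|\lambda-\eta|)(1+|\eta|)$, the same
estimate holds for $\mathcal F\nu_\xi$, uniformly in $\xi$. By
Theorem~\ref{thm:mikhlin}, convolution with $\nu_\xi$ has norm
$\lesssim\|m\|_{\MH(\R)}$ on $L^p(\R)$.

For $y=kn_v$, put $F(t)=h(ya_{\xi t})$. Then
$\mathcal R_\xi h(ya_{\xi t})=\nu_\xi*F(t)$. After rescaling $t$ on both sides, we
get
\[
\int_\R|\mathcal R_\xi h(kn_va_t)|^p\,dt
\lesssim\|m\|_{\MH(\R)}^p\int_\R|h(kn_va_t)|^p\,dt .
\]
It remains to integrate in $k$ and $v$ and to use the second formula in
\eqref{eq:haar}.
\end{proof}

\subsection{Freezing the space variable}

\begin{proof}[Proof of Proposition~\ref{prop:loc}]
Fix $x$ and let $\Phi(u)=L_{\sigma_u}f(x)$. Then $\Ploc f(x)=\Phi(x^+)$. By (iii)
and dominated convergence, $\Phi$ is $C^1$, with $\Phi'(u)=L_{\dot\sigma_u}f(x)$.
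The inequality $|\Phi(t)|\le\int_t^{t+1}(|\Phi|+|\Phi'|)\,du$ gives
\[
|\Ploc f(x)|^p\lesssim\int_{x^+}^{x^++1}
\big(|L_{\sigma_u}f(x)|^p+|L_{\dot\sigma_u}f(x)|^p\big)\,du .
\]
The value $L_mf(x)$ involves $f$ only at points $xka_t$ with $|t|\le1$. So for
$x^+\le u\le x^++1$ we may replace $f$ by
$f_u=f\cdot\mathbf 1_{\{y:\,|y^+-u|\le2\}}$, which is again of type $(n,n)$.
Integrating in $x$ and applying Lemma~\ref{lem:rot}, we find
\begin{align*}
\|\Ploc f\|_p^p
&\lesssim\int_0^\infty\big(\|L_{\sigma_u}f_u\|_p^p+\|L_{\dot\sigma_u}f_u\|_p^p\big)\,du\\
&\lesssim\Ns^p\int_0^\infty\|f_u\|_p^p\,du\le4\,\Ns^p\|f\|_p^p .\qedhere
\end{align*}
\end{proof}

\section{Large-scale analysis of $\Psi_\sigma$}\label{sec:glo}

\begin{proposition}\label{prop:glo}
We have $\|\Pglo f\|_p\lesssim\Ns\|f\|_p$.
\end{proposition}

This follows at once from the next two lemmas. They use the same majorant as
\cite{RR}, namely the $K$-biinvariant function
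\[
\kappa(x)=e^{-(1+\gamma)x^+}(1+x^+)^{-2}.
\]

\subsection{Estimate of the global kernel}

\begin{lemma}\label{lem:dom}
We have $|\Pglo f|\lesssim\Ns\,\kappa*|f|$ pointwise on $G$.
\end{lemma}

\begin{proof}
For $s\ge\frac12$ and $t\ge0$, we have $1+t\le3s(1+|s-t|)$. Put
$W(y)=(1+|y|)^2e^{-\gamma y}\omega(y)$. By \eqref{eq:wc},
\[
\int_{1/2}^\infty|g_x(s)|\,|\wc_s(a_t)|\,ds
\lesssim\kappa(a_t)\int_{1/2}^\infty s^2e^{\gamma s}|g_x(s)|\,W(s-t)\,ds .
\]
Since $0<\gamma<1$, the function $W$ decays exponentially at both ends of $\R$.
Its only singularity is of order $y^{-1/2}$, so $W\in L^{4/3}(\R)$. By H\"older's
inequality and Lemma~\ref{lem:g}, the last integral is $\lesssim\Ns$, uniformly in
$x$ and $t$. Therefore $|\Pglo f|\lesssim\Ns\,|f|*\kappa$. Finally,
$|f|*\kappa=\kappa*|f|$, because both factors are $K$-biinvariant.
\end{proof}

\subsection{$L^p$ norm of the majorant}

\begin{lemma}\label{lem:herz}
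For every measurable $F\ge0$ on $G$, we have $\|\kappa*F\|_p\lesssim\|F\|_p$.
\end{lemma}

\begin{proof}
Let $q\in\{p,p'\}$. For $n=0$ and $1+i\lambda=2/q$, we have $P_\lambda=e^{-2H/q}$
and $-i\lambda=\pm\gamma$. Apply Lemma~\ref{lem:abel} to truncations of $\kappa$
and use monotone convergence. This gives
\[
\kappa*e^{-2H/q}=\Lambda\,e^{-2H/q},\qquad
\Lambda=2\int_\R e^{\pm\gamma t}\int_\R\kappa^\flat(\cosh t+iy)\,dy\,dt .
\]
The inner integral is even in $t$, so $\Lambda$ does not depend on the sign. That
integral is at most
\[
(1+|t|)^{-2}\int_\R|\cosh t+iy|^{-1-\gamma}\,dy\lesssim(1+|t|)^{-2}e^{-\gamma|t|},
\]
and hence $\Lambda<\infty$.

We conclude by Schur's test. The function $h=e^{-2H/(pp')}$ satisfies
$\kappa*h^{p'}=\Lambda h^{p'}$ and $\kappa*h^p=\Lambda h^p$. H\"older's inequality
gives
\[
(\kappa*F)^p\le(\kappa*h^{p'})^{p/p'}\,\kappa*(F^ph^{-p})
=\Lambda^{p/p'}h^p\,\kappa*(F^ph^{-p}).
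\]
Integrating and using $\kappa(x^{-1})=\kappa(x)$, we obtain
\[
\|\kappa*F\|_p^p\le\Lambda^{p/p'}\int_GF^ph^{-p}\,(\kappa*h^p)\,dx
=\Lambda^p\|F\|_p^p .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:decomp} and Propositions~\ref{prop:dis}, \ref{prop:loc}
and~\ref{prop:glo}, we have $\|\Psi_\sigma f\|_p\lesssim\Ns\|f\|_p$ for
$f\in C_c^\infty(G)_{n,n}$. This space is dense in $L^p(G)_{n,n}$.
\end{proof}

\section*{Final remarks}
\begin{enumerate}
\item The argument also gives the theorem on rough symbols in
\cite[Theorem 3.4(1)]{RR}. Replace (iii) by measurability in $x$ and the bounds
$|\partial_\lambda^\alpha\sigma(x,\lambda)|\le C(1+|\lambda|)^{-\delta-\alpha}$
for real $\lambda$, $\alpha\le2$ and some $0<\delta<1$. Only the local part needs
a new estimate. In the formula
$sg_x(s)=\frac1\pi\int(\lambda\sigma)'e^{i\lambda s}\,d\lambda$, split the
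integral at $|\lambda|=1/s$ and integrate by parts in the outer region. This gives
$|g_x(s)|\le C's^{\delta-2}$ for $0<s\le1$. By \eqref{eq:ws},
$\|w_s\|_1\lesssim s$ in the same range. Hence $|\Ploc f|$ is dominated by the
convolution of $|f|$ with the integrable function
$C'\int_0^1s^{\delta-2}|w_s|\,ds$.
\item The condition $0<\gamma<1$ is used in both lemmas of Section~\ref{sec:glo}.
We make no claim about $p=1$, or about $L^2$-boundedness for symbols defined only
for real $\lambda$.
\end{enumerate}

\end{document}
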